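# Sharp detection-time asymptotics in mobile hyperbolic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiwi, Linker and Mitsche determined the tail exponent $-\log \mathbb P(T>t)$ of the detection time in the mobile hyperbolic graph up to constant factors, for $\frac12<\alpha\le1$. We determine it up to a factor $1+o(1)$, for all $\alpha>\frac12$, all angular speeds $\beta>0$ and all time scales. This also gives the limit law of $T$. We prove their conjecture that staying put is the target's best strategy. We also show that letting the target diffuse can accelerate the tail by a logarithmic factor, where a constant factor was expected.

## 1. Introduction

### Model

Fix $\nu>0$, $\alpha>\frac12$ and $\beta>0$, and let $R=2\log(n/\nu)$. Place a Poisson($n$) number of independent particles in the hyperbolic disc of radius $R$. Each has a uniform angle and an independent radius with density $\alpha\sinh(\alpha r)/(\cosh\alpha R-1)$. The particles move independently, with reflection at $r=R$ and generator
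$$\tfrac12\partial_r^2+\tfrac\alpha2\coth(\alpha r)\,\partial_r+\tfrac12\sinh^{-2}(\beta r)\,\partial_\theta^2 .$$
The system is stationary. Let $T$ be the first time a particle is within distance $R$ of a target at $(R,0)$, and put
$$\Lambda=\Lambda(t)=-\log\mathbb P(T>t).$$
By stationarity, $T$ has no atom in $(0,\infty)$. Throughout, $t=t(n)$, limits are as $n\to\infty$, and constants may depend on $\alpha,\beta,\nu$. We write $W$ for a standard Brownian motion independent of everything else.

### Previous results

Let $t^*$ equal $e^{2\beta R}$, $e^{\alpha R}/R$ or $e^{\alpha R}$ according as $2\beta<\alpha$, $2\beta=\alpha$ or $2\beta>\alpha$. Kiwi, Linker and Mitsche [1, Theorem 1] introduced the model and proved the following for $\frac12<\alpha\le1$.

- If $\beta\le\frac12$ and $n^{4\beta-2}\lesssim t\lesssim1$, then $\Lambda\asymp ne^{-\beta R}\sqrt t$.
- If $\beta\le\frac12$ and $1\lesssim t\lesssim t^*$, then $\Lambda/(ne^{-\beta R})$ has order $\sqrt t$, $\sqrt{t\log t}$ or $t^{\beta/\alpha}$ in the three cases above.
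- If $\beta>\frac12$ and $1\lesssim t\lesssim t^*$, then $\Lambda\asymp t^{1/(2\alpha)}$.

To my knowledge these are still the best results for this model, and no leading constant or limit law was known. Sharp asymptotics are known in Euclidean space [2]. The recent paper [3] gives bounds up to constants on a fixed compact manifold.

### New results

Put $\gamma=\alpha/(2\beta)$ and
$$\Lambda_{\rm rad}(t)=\frac{2\nu}{\pi}\,\Gamma\Big(1-\frac1{2\alpha}\Big)\Big(\frac{\alpha^2t}2\Big)^{1/(2\alpha)}.$$
For large $t$ define a radial scale $p$ and an angular scale $q$:
$$p=2e^{-R/2}(\alpha^2t)^{1/(2\alpha)},\qquad q=2e^{-\beta R}\times\begin{cases}\sqrt{\alpha t/(\alpha-2\beta)},&2\beta<\alpha,\\ \sqrt{t\log t},&2\beta=\alpha,\\ (\alpha^2t)^{\beta/\alpha},&2\beta>\alpha.\end{cases}$$

**Theorem 1 (long times).** Let $t\to\infty$ with $t=o(t^*)$.

(a) If $\beta<\frac\alpha2$ and $\beta\le\frac12$, then $\Lambda\sim(2/\pi)^{3/2}\,ne^{-\beta R}\sqrt{\alpha t/(\alpha-2\beta)}$.

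(b) If $\beta=\frac\alpha2\le\frac12$, then $\Lambda\sim(2/\pi)^{3/2}\,ne^{-\beta R}\sqrt{t\log t}$.

(c) If $\frac\alpha2<\beta<\frac12$, then
$$\Lambda\sim\frac{2\Gamma(1-\beta/\alpha)}{\pi^2\beta}\,ne^{-\beta R}\Big(\frac{\alpha^2\,\Gamma(1-\gamma)}{2\,\Gamma(1+\gamma)}\,t\Big)^{\beta/\alpha}.$$

(d) If $\frac\alpha2<\beta=\frac12$, then $\Lambda\sim\kappa_\alpha\Lambda_{\rm rad}(t)$, where $\kappa_\alpha=\exp\int_{\mathbb R}k(\lambda)\log D(\lambda)\,d\lambda$. Here, with $z_0=\frac12(1-5^{-1/2})$,
$$k(\lambda)=\frac1{2\alpha}\,\frac{\sin\frac\pi{2\alpha}}{\cosh\frac{\pi\lambda}\alpha+\cos\frac\pi{2\alpha}},\qquad D(\lambda)=\frac{{}_2F_1(\frac12-\alpha+i\lambda,\frac12-\alpha-i\lambda;1-\alpha;z_0)}{z_0^\alpha\;{}_2F_1(\frac12+i\lambda,\frac12-i\lambda;1+\alpha;z_0)}.$$

(e) If $\beta>\max(\frac12,\frac\alpha2)$, then $\Lambda\sim\Lambda_{\rm rad}(t)$.

(f) If $\frac12<\beta\le\frac\alpha2$ (so $\alpha>1$), then, with $p/0=\infty$,
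$$\Lambda\sim\frac n\pi\int_0^\infty\Big(1-\mathbb E\exp\Big\{-\frac12\int_0^1\Big(\frac p{(x-qW(s))_+}\Big)^{2\alpha}ds\Big\}\Big)dx .$$

The remaining time scales involve two limit objects.

- Let $Y$ be stationary reflected Brownian motion on $[0,\infty)$ with drift $-\alpha/2$, and let $J_s=\int_0^se^{2\beta Y_u}du$.
- Let $X$ be driftless reflected Brownian motion started at $0$. Let $(\ell^x_v)_{x,v\ge0}$ be its jointly continuous occupation densities, and $\tau=\inf\{v:\ell_v^0>1\}$. For a locally finite measure $a$ and a continuous $f\ge0$ on $[0,\infty)$, set
$$A_v=\int\ell_v^x\,a(dx),\qquad\mathcal L(a,f)=\max_{v\le\tau}\big(f(X_v)+W(A_v)\big)+\max_{v\le\tau}\big(f(X_v)-W(A_v)\big).$$

**Theorem 2 (bounded times and saturation).**

(a) Let $\beta<\frac12$. If $t\to0$, then
$$\Lambda\sim\lambda_0+c_0\,ne^{-\beta R}\sqrt t,\qquad\lambda_0=\frac{4\alpha\nu}{\pi(2\alpha-1)},\quad c_0=\Big(\frac2\pi\Big)^{3/2}\frac\alpha{\alpha-\beta}.$$
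If $t\to t_0\in(0,\infty)$, then $\Lambda\sim(2/\pi)^{3/2}ne^{-\beta R}\,\mathbb E\sqrt{J_{t_0}}$.

(b) If $\beta\ge\frac12$ and $t\to t_0\in[0,\infty)$, then
$$\Lambda\to\frac{2\nu}\pi\,\mathbb E\max_{s\le t_0}\big(e^{Y_s/2}+\mathbf 1_{\{\beta=1/2\}}W(J_s)\big)<\infty .$$

(c) If $2\beta\le\alpha$ and $q\to q_0\in(0,\infty)$, then $\Lambda/n\to1-\frac8{\pi^2}\sum_{j=1,3,5,\dots}j^{-2}e^{-j^2q_0^2/8}$.

(d) If $2\beta>\alpha$ and $2\alpha^2te^{-\alpha R}\to\eta\in(0,\infty)$, then $\Lambda/n\to\mathbb E[\mathcal L(a,f)\wedge2\pi]/(2\pi)$. Here, with $\rho(x)=\alpha^{-1}\log\coth(\eta x/2)$,
$$f(x)=2\arctan e^{-\rho(x)/2},\qquad a(dx)=\frac{\eta^2\,dx}{\alpha^2\sinh^2(\eta x)\sinh^2(\beta\rho(x))}.$$

(e) If $t/t^*\to\infty$, then $\Lambda\sim n$.

Every sequence $t(n)$ has a subsequence covered by Theorem 1 or 2. Parts (a) and (b) of Theorem 2 give the limit law of $T$. For example, if $\beta<\frac12$, then
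$$\mathbb P(n^2e^{-2\beta R}\,T>x)\to e^{-\lambda_0-c_0\sqrt x}\qquad(x\ge0).$$

Section 6 of [1] conjectures that staying put is optimal. It also predicts that a mobile target accelerates detection by a constant factor. Let $T^{\rm mob}$ be the detection time of a target that moves as an additional independent stationary particle, and put
$$\Lambda^\sharp=\Lambda_{\rm rad}\big((2-\tfrac1\alpha)(2+t)\log(2+t)\big).$$

**Theorem 3 (moving targets).**

(a) For all $n$ and $t$, a target following any continuous path in the disc, independent of the particles, is undetected up to time $t$ with probability at most $e^{-\Lambda(t)}$.

(b) If $\Lambda^\sharp\ll\Lambda\ll n$, then $-\log\mathbb P(T^{\rm mob}>t)\sim\Lambda$.

(c) If $t\to\infty$ and $\Lambda\ll\Lambda^\sharp\ll n$, then $-\log\mathbb P(T^{\rm mob}>t)\sim\Lambda^\sharp$.

Part (b) applies if $\beta<\frac12$ and $n^{4\beta-2}\ll t\ll\min(t^*,n^{2\alpha-\delta})$ for some $\delta>0$. Part (c) applies if $\beta\ge\frac12$, $2\beta>\alpha$ and $1\ll t\ll n^{2\alpha}/\log n$. In the latter range the constant-factor prediction fails for the tail.

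We do not treat $\alpha\le\frac12$, or the diffusing target outside the ranges in (b) and (c).

**Methods and credit.** Section 4 uses the classical time-change method of Stone [4]; see also [5]. Section 5 follows a scheme from the theory of exponential functionals: a moment recurrence [6], then a periodicity argument as in [7]. Theorem 3(a) is a "Pascal principle" in the sense of [8]; the Euclidean Brownian version is in [9]. The confinement idea in Theorem 3(b) appears in [10]. No result of [1] is used.

## 2. An exact formula and a tail bound

Follow one stationary particle. Its *height* $y_s=R-r_s$ has density $m(y)=\alpha\sinh(\alpha(R-y))/(\cosh\alpha R-1)$. Uniformly in $y$,
$$m(y)\le(1+o(1))\,\alpha e^{-\alpha y},\tag{1}$$
with asymptotic equality when $R-y\to\infty$. The particle never hits the origin. Its angular displacement, lifted to $\mathbb R$, is
$$\Theta_s=W(I_s),\qquad I_s=\int_0^s\sinh^{-2}(\beta r_u)\,du .$$
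Write $\operatorname{osc}\Theta$ for the maximum minus the minimum of $\Theta$ on $[0,t]$. Given the radial path, it has the law of $\sqrt{I_t}\,\mathcal R$. Here $\mathcal R$ is the range of a Brownian motion on $[0,1]$, and $\mathbb E\mathcal R=\sqrt{8/\pi}$.

A particle at radius $r$ detects the target when its angular distance to it is at most $\phi(r)$. The law of cosines gives $\cos\phi(r)=\coth R\tanh(r/2)$. Hence $\sin^2(\phi/2)=(1+O(e^{-R}))/(1+e^r)$, and uniformly in $r\in[0,R]$,
$$\phi(r)=(1+o(1))\,2\arctan e^{-r/2}.\tag{2}$$

Given $(r,\Theta)$, the initial angles that lead to detection by time $t$ form the projection to the circle of $\bigcup_{s\le t}[-\Theta_s-\phi(r_s),-\Theta_s+\phi(r_s)]$. By continuity this union is an interval, of length
$$L=\max_{s\le t}(\phi(r_s)+\Theta_s)+\max_{s\le t}(\phi(r_s)-\Theta_s).$$
The initial angle is uniform and independent of $(r,\Theta)$. Poisson thinning therefore gives
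$$\Lambda(t)=\frac n{2\pi}\,\mathbb E[L\wedge2\pi].\tag{3}$$

**Lemma 4.** For $2\le b\le R$ and $t\ge0$, we have $\mathbb P(\max_{s\le t}y_s\ge b)\le C(1+t)e^{-\alpha b}$.

*Proof.* Let $g$ be a translate of a fixed smooth nondecreasing function, with $g=0$ below $b-2$ and $g=1$ above $b-1$. The drift of $y$ is bounded on $[b-2,b-1]$, and $g'(0)=0$. So in Itô's formula for $g(y_s)$, both the total variation of the drift term and the quadratic variation have mean at most $Cte^{-\alpha b}$, by stationarity and (1).

On the event in question, either $y_0>b-2$, or the drift term or the martingale term reaches $\frac12$. Apply (1), Markov's inequality and Doob's inequality respectively. ∎

**Lemma 5.** Let $b_0=\alpha^{-1}\log(2+t)$ and
$$\bar p=e^{(b_0-R)/2},\qquad\bar q^{\,2}=te^{-2\beta R}\int_0^{b_0}e^{(2\beta-\alpha)y}dy,\qquad\bar w=\bar p+\bar q .$$
The variables $(L\wedge2\pi)/\bar w$, over all large $n$ and all $t\ge0$, are uniformly integrable.

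*Proof.* Fix $\sigma\in(1,\min(2,2\alpha))$. We show that $\mathbb P(L\wedge2\pi>\lambda\bar w)\le C\lambda^{-\sigma}$ for $\lambda\ge60$. We may assume $\lambda\bar w<2\pi$.

Put $b=b_0+2\log(\lambda/20)$. Then $e^{(b-R)/2}=\lambda\bar p/20<\pi/10$, so $2\le b\le R-2$. By Lemma 4, the height reaches $b$ by time $t$ with probability at most $C\lambda^{-2\alpha}$. If it does not, then $2\max_s\phi(r_s)\le\lambda\bar w/2$ by (2). Moreover,
$$\mathbb E[I_t;\max y<b]\le Ct\int_0^be^{2\beta(y-R)}e^{-\alpha y}dy .$$

The range $y\le b_0$ contributes at most $C\bar q^{\,2}$. For $b_0\le y\le b$ we claim that
$$te^{2\beta(y-R)}e^{-\alpha y}\le C\bar w^2e^{(1-\alpha)(y-b_0)}.$$
If $\beta\le\frac12$, this holds because the left side is at most $C\bar q^{\,2}$ at $y=b_0$. If $\beta>\frac12$, use $e^{2\beta(y-R)}\le e^{y-R}$ and $t\le e^{\alpha b_0}$.

Integrating gives $\mathbb E[I_t;\max y<b]\le C\bar w^2\lambda^{2-\sigma}$. By Chebyshev's inequality, conditionally on the radial path,
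$$\mathbb P(\operatorname{osc}\Theta>\lambda\bar w/2,\ \max y<b)\le C\lambda^{-\sigma}.$$
Since $L\le\operatorname{osc}\Theta+2\max_s\phi(r_s)$, the bound follows. ∎

Combining (3) and Lemma 5 gives the principle we use below:
$$\text{if }w\asymp\bar w,\ w\to0\text{ and }L/w\Rightarrow\mathcal L,\quad\text{then}\quad\frac{\Lambda}{nw}\to\frac{\mathbb E\mathcal L}{2\pi}<\infty.\tag{4}$$
For bounded $t$ we have $\bar w\asymp e^{-R/2}+e^{-\beta R}\sqrt t$. For $t\to\infty$ we have $\bar w\asymp p+q$.

## 3. Bounded times: proof of Theorem 2(a), (b)

The law of $y_0$ converges in total variation to that of $Y_0$, which is exponential with rate $\alpha$. On $[0,R/2]$ the drifts of $y$ and $Y$ differ by $O(e^{-\alpha R})$. Couple the starting points maximally and use the same driving noise. The Skorokhod reflection map is Lipschitz, so $y\to Y$ locally uniformly in probability. In the same sense,
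$$\tfrac12e^{R/2}\phi(r_s)\to e^{Y_s/2},\qquad\tfrac14e^{2\beta R}\sinh^{-2}(\beta r_s)\to e^{2\beta Y_s}.$$

If $\beta\ge\frac12$, Brownian scaling gives
$$\frac L{2e^{-R/2}}\Rightarrow\sum_\pm\max_{s\le t_0}\big(e^{Y_s/2}\pm\mathbf 1_{\{\beta=1/2\}}W(J_s)\big).$$
Now (4), symmetry and $ne^{-R/2}=\nu$ give (b).

Let $\beta<\frac12$. Note that $L-\operatorname{osc}\Theta$ lies between $2\min_s\phi(r_s)$ and $2\max_s\phi(r_s)$. If $t\to t_0>0$, it follows that $L/(2e^{-\beta R})\Rightarrow\sqrt{J_{t_0}}\,\mathcal R$, and (4) applies. If $t\to0$, then in law
$$L=(1+o_{\mathbb P}(1))\big(4e^{-R/2}e^{Y_0/2}+2e^{-\beta R}\sqrt t\,e^{\beta Y_0}\mathcal R\big).$$
Apply (4) along subsequences on which $e^{(1/2-\beta)R}\sqrt t$ converges in $[0,\infty]$, and use $\mathbb Ee^{cY_0}=\alpha/(\alpha-c)$. This proves (a). ∎

## 4. Long times

In this section $t\to\infty$.

### 4.1 One coupling for all regimes

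The function $U=\log\coth(\alpha r/2)$ is a scale function for the radial motion. It satisfies $\sinh U=1/\sinh(\alpha r)$ and $dU/dr=-\alpha\sinh U$. Put
$$\varepsilon=\log\coth\frac{\alpha R}2\sim2e^{-\alpha R},\qquad h=\frac{\alpha^2t}{\cosh\alpha R-1}\sim2\alpha^2te^{-\alpha R},\qquad\xi=\frac{U-\varepsilon}h .$$
Then $r=\rho_n(\xi)$, where $\rho_n(x)=\alpha^{-1}\log\coth((\varepsilon+hx)/2)$. By a change of variables, the stationary density $\mu_n$ of $\xi$ satisfies
$$t\mu_n(x)=\frac{h^2}{\alpha^2\sinh^2(\varepsilon+hx)}\le\frac1{\alpha^2x^2}.$$
In particular $\mu_n(x)dx\Rightarrow\delta_0$. The process $\xi$ is a diffusion in natural scale, reflected at $0$, with $d\langle\xi\rangle_s=ds/(t\mu_n(\xi_s))$. Define
$$a_n(dx)=t\mu_n(x)\sinh^{-2}(\beta\rho_n(x))\,dx,\qquad f_n=\phi\circ\rho_n .$$

**Proposition 6.** Let $w=w(n)>0$. If $a_n/w^2\to a$ vaguely on $[0,\infty)$ and $f_n/w\to f$ locally uniformly, then $L/w\Rightarrow\mathcal L(a,f)$.

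*Proof.* Choose $x_n$ with density $\mu_n$, independent of $X$, such that $x_n\to0$ almost surely. The time $\sigma_n$ at which $X$ first hits $x_n$ tends to $0$.

By the time-change representation of one-dimensional diffusions, we can realise $\xi$ as $(X_v)_{v\ge\sigma_n}$, where $v$ corresponds to real time $t\int_{\sigma_n}^v\mu_n(X_u)du$. Real time $t$ then corresponds to the time $\tau_n$ defined by
$$\int(\ell^x_{\tau_n}-\ell^x_{\sigma_n})\,\mu_n(x)dx=1.$$
The clock $I/w^2$ becomes $A^n_v=w^{-2}\int(\ell^x_{v\vee\sigma_n}-\ell^x_{\sigma_n})\,a_n(dx)$. By Brownian scaling,
$$L/w\overset d=\sum_\pm\max_{\sigma_n\le v\le\tau_n}\big(f_n(X_v)/w\pm W(A_v^n)\big).$$

Almost surely, each function $x\mapsto\ell_v^x$ is continuous with compact support, and $\sup_x\ell^x_{\sigma_n}\to0$. Hence $A_v^n\to A_v$ for every $v$. The convergence is locally uniform, since these functions are monotone in $v$ and $A$ is continuous.

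In the same way, $\int(\ell^x_v-\ell^x_{\sigma_n})\mu_n(x)dx\to\ell_v^0$. Almost surely $\ell^0_v<1$ for $v<\tau$ and $\ell_v^0>1$ for $v>\tau$, so $\tau_n\to\tau$. Both maxima therefore converge almost surely. ∎

Suppose $h\to0$, and let $\delta_n=\varepsilon/h\sim1/(\alpha^2t)$. Uniformly on compact sets,
$$e^{-\alpha\rho_n(x)}=\tanh\frac{\varepsilon+hx}2\sim\frac h2(x+\delta_n).$$
Hence $a_n(dx)=(1+o(1))\,4\alpha^{-2}(h/2)^{1/\gamma}(x+\delta_n)^{1/\gamma-2}dx$. Integrating over $[0,x]$, and using (2) for $f_n$, we get
$$\frac{f_n(x)}p\to x^{1/(2\alpha)},\qquad\frac{a_n}{q^2}\to\begin{cases}\delta_0,&2\beta\le\alpha,\\ \alpha^{-2}x^{1/\gamma-2}dx,&2\beta>\alpha,\end{cases}\tag{5}$$
in the senses required by Proposition 6.

### 4.2 Proof of Theorem 1

The assumption $t=o(t^*)$ implies $h,p,q\to0$, so (4), (5) and Proposition 6 apply. If $2\beta>\alpha$, then $q=2(p/2)^{2\beta}$. If $2\beta\le\alpha$, then $q\gg p^{2\beta}$. Thus $p\ll q$ in (a)–(c), $p=q$ in (d), and $q\ll p$ in (e).

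With our normalisation, $X=B+\frac12\ell^0$ for a Brownian motion $B$. Excursions of $X$ higher than $x$ therefore occur at rate $1/(2x)$ per unit of $\ell^0$.

**(a), (b).** Here $A_v=\ell^0_v$, so $L/q\Rightarrow\mathcal R$ and $\Lambda\sim nq\sqrt{8/\pi}/(2\pi)$.

**(c).** Here $L/q\Rightarrow\sqrt{A_\tau}\,\mathcal R$, with $A_v=\alpha^{-2}\int_0^vX_u^{1/\gamma-2}du$. The following computation is valid whenever $\frac12<\gamma<1$. For $\lambda>0$ let
$$g(x)=\frac2{\Gamma(\gamma)}(z/2)^\gamma K_\gamma(z),\qquad z=\frac{\sqrt{2\lambda}}\beta x^{1/(2\gamma)},$$
where $K_\gamma$ is the modified Bessel function. Then $g$ is bounded and $C^1$ on $[0,\infty)$, and it solves $\frac12g''=\lambda\alpha^{-2}x^{1/\gamma-2}g$. The series for $K_\gamma$ gives
$$g(0)=1,\qquad g'(0)=-\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\Big(\frac\lambda{2\beta^2}\Big)^\gamma.$$
By the Itô–Tanaka formula, $g(X_v)\exp(-\lambda A_v-\frac12g'(0)\ell_v^0)$ is a local martingale, bounded up to $\tau$. Stopping at $\tau$ yields
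$$\mathbb Ee^{-\lambda A_\tau}=e^{-c\lambda^\gamma},\qquad c=\frac{\Gamma(1-\gamma)}{2\Gamma(1+\gamma)}(2\beta^2)^{-\gamma}.\tag{6}$$
Consequently
$$\mathbb E\sqrt{A_\tau}=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-c\lambda^\gamma})\lambda^{-3/2}d\lambda=\frac{c^{\beta/\alpha}\,\Gamma(1-\beta/\alpha)}{\sqrt\pi}.$$
Substituting into (4) proves (c).

**(d).** Here $\Lambda\sim\frac{np}\pi\mathbb EM$, where
$$M=\max_{v\le\tau}\big(X_v^{1/(2\alpha)}+W(A_v)\big),\qquad A_v=\alpha^{-2}\int_0^vX_u^{1/\alpha-2}du.\tag{7}$$
Proposition 7 below evaluates $\mathbb EM$ and completes this case.

**(e).** Here $L/p\Rightarrow2(\max_{v\le\tau}X_v)^{1/(2\alpha)}$. Since $\mathbb P(\max_{v\le\tau}X_v\le x)=e^{-1/(2x)}$, the limit has mean $2\cdot2^{-1/(2\alpha)}\Gamma(1-\frac1{2\alpha})$.

**(f).** Let $M_{p,q}=\max_{v\le\tau}\big(pX_v^{1/(2\alpha)}+qW(\ell_v^0)\big)$. Its mean is homogeneous of degree one in $(p,q)$, and is continuous and positive on the segment $p+q=1$. Passing to subsequences on which $p/(p+q)$ converges, we get $\Lambda\sim\frac n\pi\mathbb EM_{p,q}$. The excursions form a Poisson process, so
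$$\mathbb P(M_{p,q}\le x\mid W)=\exp\Big\{-\frac12\int_0^1\Big(\frac p{(x-qW(s))_+}\Big)^{2\alpha}ds\Big\}.$$
Integrating the tail gives (f). ∎

### 4.3 Proof of Theorem 2(c)–(e)

Use Proposition 6 with $w=1$, and bounded convergence in (3).

In (c) we still have $h,p\to0$, so $L\Rightarrow q_0\mathcal R$ by (5). The quantity $\mathbb E[q_0\mathcal R\wedge2\pi]/(2\pi)$ is the probability that Brownian motion started uniformly in $(0,2\pi)$ exits by time $q_0^2$. The sine expansion of the heat kernel gives the stated series.

In (d), $h\to\eta$ and $\varepsilon\to0$, so $f_n\to f$ by (2). The density of $a_n$ is $h^2g(\varepsilon+hx)$ for a fixed function $g$ with $g(u)\asymp u^{2\beta/\alpha-2}$ near $0$. This function is locally integrable, so $a_n\to a$.

The limit in (c) tends to $1$ as $q_0\to\infty$. So does the limit in (d) as $\eta\to\infty$. Indeed $a([1/\eta,2/\eta])$ is a constant multiple of $\eta$, and $\ell^x_\tau\to1$ as $x\to0$, so $A_\tau\to\infty$. Since $\Lambda$ is nondecreasing in $t$ and at most $n$, part (e) follows. ∎

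## 5. The constant at $\beta=\frac12$

**Proposition 7.** For $\frac12<\alpha<1$, the variable $M$ in (7) has mean $2^{-1/(2\alpha)}\Gamma(1-\frac1{2\alpha})\kappa_\alpha$.

*Proof.* **Step 1: an exit problem in a wedge.** Under $\mathbb P_x$, let $S_v=x-W(A_v)$ and $V_v=2X_v^{1/(2\alpha)}$. The pair $(S,X)$ is strong Markov. On $\{V>0\}$ its generator is a positive function times
$$\mathcal G=\partial_S^2+\partial_V^2+\frac{1-2\alpha}V\partial_V .$$
Let $\varsigma$ be the exit time from the wedge $\{S>V/2\}$. It is finite because $A_\infty=\infty$. Put $\zeta=\ell^0_\varsigma$.

By Brownian scaling, $\zeta$ under $\mathbb P_x$ has the law of $x^{2\alpha}\zeta$ under $\mathbb P_1$. Also $\mathbb P(M\ge x)=\mathbb P_x(\zeta\le1)$. So $M$ has the law of $\zeta^{-1/(2\alpha)}$ under $\mathbb P_1$.

By (6), $A_\tau$ is positive $\alpha$-stable. The variable $M$ lies between $\max_{v\le\tau}W(A_v)\overset d=|W(1)|\sqrt{A_\tau}$ and that maximum plus $\max_{v\le\tau}X_v^{1/(2\alpha)}$. It therefore has finite moments of all orders in $(-1,2\alpha)$. Hence
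$$F(s)=\frac{\mathbb EM^{-s}}{\Gamma(1+s/(2\alpha))}$$
is analytic for $-2\alpha<\Re s<1$. We have $F(0)=1$, and we need $F(-1)$.

**Step 2: homogeneous solutions.** Let $s=\alpha-\frac12+i\lambda$ with $\lambda$ real. Write $(S,V)=\varrho(\cos\theta,\sin\theta)$ and $z=\sin^2(\theta/2)$. The wedge is $\{z<z_0\}$. The equation $\mathcal G(\varrho^sg(z))=0$ reads
$$z(1-z)g''+(1-\alpha)(1-2z)g'+s(s+1-2\alpha)g=0 .$$
This hypergeometric equation has solutions $F_1(z)$ and $z^\alpha F_2(z)$, where
$$F_1={}_2F_1(\tfrac12-\alpha+i\lambda,\tfrac12-\alpha-i\lambda;1-\alpha;\cdot),\qquad F_2={}_2F_1(\tfrac12+i\lambda,\tfrac12-i\lambda;1+\alpha;\cdot).$$

At $z_0$, each series has nonnegative terms $|(a)_j|^2z_0^j/((c)_j\,j!)$, with $c>0$ and $|a|\le|\lambda|+\frac12$. For $j\ge1$ we have $(c)_j\ge c\,(j-1)!$. The binomial series gives $(0.6)^j|(a)_j|/j!\le(0.4)^{-|a|}\le e^{|a|}$. Since $z_0<0.36$, both $F_1(z_0)$ and $F_2(z_0)$ lie in $[1,Ce^{2|\lambda|}]$. Thus $D$ is smooth and positive, and
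$$|\log D(\lambda)|\le C+2|\lambda|.\tag{8}$$

The function $H=\varrho^s\big(F_1(z)-D(\lambda)z^\alpha F_2(z)\big)$ solves $\mathcal GH=0$. It vanishes on the side $z=z_0$ and at the vertex. Since $z=V^2/(2\varrho(\varrho+S))$, for $S>0$ we can write
$$H=H_1(S,V^2)+X\,H_2(S,V^2),$$
with $H_1,H_2$ smooth, $H_1(S,0)=S^s$ and $H_2(S,0)=-D(\lambda)S^{s-2\alpha}$.

**Step 3: a recurrence.** The function $V^2=4X^{1/\alpha}$ is convex and $C^1$ in $X$, with derivative zero at $0$. So $V^2$ is a semimartingale with absolutely continuous drift. Apply Itô's formula in the variables $(S,V^2,X)$. The absolutely continuous terms cancel because $\mathcal GH=0$. Using $X=B+\frac12\ell^0$, we find that
$$H(S_v,V_v)+\frac{D(\lambda)}2\int_0^vS_u^{s-2\alpha}\,d\ell_u^0$$
is a local martingale before $\varsigma$.

In the wedge, $|H|\le C_\lambda S^{\alpha-1/2}$. Up to $\varsigma$, $S$ is a nonnegative local martingale, so $\mathbb P_1(\sup S>x)\le1/x$. Hence $\sup|H|$ is integrable. Localising and passing to the limit gives
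$$\mathbb E_1\int_0^\varsigma S_u^{s-2\alpha}\,d\ell^0_u=\frac2{D(\lambda)}.\tag{9}$$
For the integral term, use monotone convergence when $\lambda=0$. That case then dominates all the others.

Put $\chi=s/(2\alpha)$. As $\Re\chi>0$, we have $\zeta^\chi=\chi\int_0^\zeta(\zeta-l)^{\chi-1}dl$. Apply the strong Markov property at the inverse local time of $l$, where $X=0$. Scaling and (9) give
$$\mathbb E_1\zeta^\chi=\chi\,\frac2{D(\lambda)}\,\mathbb E_1\zeta^{\chi-1}.$$
All the integrals converge absolutely, by Step 1 and (9) at $\lambda=0$. The function $G(w)=F(w-\frac12)$ is analytic near the strip $|\Re w|\le\alpha$, and the last identity says
$$G(-\alpha+i\lambda)=\tfrac12D(\lambda)\,G(\alpha+i\lambda).\tag{10}$$

**Step 4: solving the recurrence.** Let $u$ be the Poisson integral in the strip $|\Re w|<\alpha$ with boundary values $\pm\frac12\log(D(\lambda)/2)$ at $\pm\alpha+i\lambda$. By (8), $|u(w)|\le C+|\Im w|$.

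Write $u=\Re\Phi$ with $\Phi$ analytic. The boundary data are smooth, so $\Phi$ is continuous on the closed strip. Since $u=0$ on the imaginary axis, Schwarz reflection gives $\Phi(-\bar w)=-\overline{\Phi(w)}$. Therefore
$$\Phi(\alpha+i\lambda)-\Phi(-\alpha+i\lambda)=\log(D(\lambda)/2).$$

By (10) and Morera's theorem, $Ge^\Phi$ extends to an entire function of period $2\alpha$. By Stirling's formula, its modulus at imaginary part $\lambda$ is at most
$$C(1+|\lambda|)^Ce^{(1+\pi/(4\alpha))|\lambda|}=o(e^{\pi|\lambda|/\alpha}).$$
Its Laurent series in $e^{i\pi w/\alpha}$ therefore has only a constant term. Comparing $w=\pm\frac12$ gives $F(-1)=e^{2u(1/2)}$.

Finally, consider the strip $0<\Re w<\alpha$, on whose left side $u$ vanishes. Harmonic measure from $\frac12$ on its right side is $k(\lambda)d\lambda$, with total mass $1/(2\alpha)$. Hence
$$F(-1)=\exp\int k\log(D/2)=2^{-1/(2\alpha)}\kappa_\alpha.\qquad∎$$

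## 6. Moving targets: proof of Theorem 3

Primes denote coordinates of the target. Let $\psi(y,y')\le\pi$ be the largest angular distance at which points of heights $y,y'$ are within distance $R$. A closed ball of radius $R$ centred in the disc is convex and contains the origin. So $\psi$ is nondecreasing in each variable. By the law of cosines,
$$\sin^2\frac\psi2=1\wedge\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}.$$
Consequently
$$\psi\le Ce^{(y+y'-R)/2}\ \text{ always},\qquad\psi\sim2e^{(y+y'-R)/2}\ \text{ uniformly as }R-y-y'\to\infty.\tag{11}$$

Condition on the target's path $Q$. If it visits the origin by time $t$, every particle detects it, and (a) is trivial. Otherwise its angle has a continuous lift $\Theta'$. The proof of (3) then shows that the conditional survival probability is $e^{-\Lambda^Q}$, where
$$\Lambda^Q=\frac n{2\pi}\mathbb E[L^Q\wedge2\pi\mid Q],\qquad L^Q=\sum_\pm\max_{s\le t}\big(\psi(y_s,y'_s)\pm(\Theta_s-\Theta'_s)\big).$$

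### 6.1 Proof of (a)

Condition also on the particle's radial path. The functional $N(g)=\sum_\pm\max_{s\le t}(\phi(r_s)\pm g_s)$ on $C[0,t]$ is continuous, convex and even. By monotonicity of $\psi$, we have $L^Q\ge N(\Theta-\Theta')$.

Anderson's inequality [11] states that a centred Gaussian measure gives a closed symmetric convex set at least as much mass as any translate of that set. Since $\Theta$ is conditionally centred Gaussian, $N(\Theta-\Theta')$ stochastically dominates $N(\Theta)=L$. Thus $\Lambda^Q\ge\Lambda$. ∎

### 6.2 Preliminary estimates

Let $Z=\max_{s\le t}(y_s+y'_s)$ and $\psi^*=\max_{s\le t}\psi(y_s,y_s')$. Since $\operatorname{osc}\Theta\le L$,
$$\frac n\pi\mathbb E[\psi^*\mid Q]\le\Lambda^Q\le\frac n\pi\mathbb E[\psi^*\mid Q]+\Lambda+\frac n{2\pi}(\operatorname{osc}\Theta'\wedge2\pi).\tag{12}$$

The pair $(y,y')$ is a stationary reversible diffusion with Dirichlet form $\mathcal E(f)=\frac12\|\nabla f\|^2$. Norms are in $L^2$ of its stationary law. For a closed set $\mathcal A$, let $\lambda(\mathcal A)$ be the infimum of $\mathcal E(f)/\|f\|^2$ over $f$ vanishing on $\mathcal A$. For any such $f$ with $0\le f\le1$,
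$$\|f\|^2e^{-t\mathcal E(f)/\|f\|^2}\le\mathbb P(\mathcal A\text{ is not hit by time }t)\le e^{-t\lambda(\mathcal A)}.\tag{13}$$
Indeed, the middle term is $\langle1,P_t1\rangle\ge\langle f,P_tf\rangle$ for the killed semigroup $P_t$. Both bounds follow from the spectral theorem, with Jensen's inequality for the lower one.

For $b>0$, take $\mathcal A=\{y+y'\ge b\}$ and $f=(1-e^{\alpha(y+y'-b)})_+$. Fix $\alpha'\in(\frac12,\alpha)$. Using (1), and integrating first in $y$,
$$1-\|f\|^2\le2\,\mathbb Ee^{\alpha'(y_0+y_0'-b)}\le Ce^{-\alpha'b},\qquad\mathcal E(f)\le(1+o(1))\,\alpha^2e^{-\alpha b}\,\mathbb E[e^{\alpha y_0'};y_0'<b].\tag{14}$$

### 6.3 Proof of (b)

By (13) and (14), $\mathbb P(Z\ge b)\le Ce^{-\alpha'b}+Ctbe^{-\alpha b}$. Integrating gives $\mathbb Ee^{Z/2}\le C\Lambda^\sharp$. By (11), $n\,\mathbb E[\psi^*\mid Q]=o(\Lambda)$ in probability.

By (3), $\mathbb E[\operatorname{osc}\Theta'\wedge2\pi]\le2\pi\Lambda/n=o(1)$. Since $\operatorname{osc}\Theta'\overset d=\sqrt{I'_t}\,\mathcal R$ with independent factors, $n\sqrt{I_t'}/\Lambda$ is tight. Also $\mathbb P(\mathcal R\le c)>0$ for every $c>0$. So for each $\delta>0$, the event $\{\operatorname{osc}\Theta'\le\delta\Lambda/n\}$ has probability bounded away from zero.

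By (12), the same is true of $\{\Lambda^Q\le(1+\delta)\Lambda\}$. Hence $-\log\mathbb Ee^{-\Lambda^Q}\le(1+\delta)\Lambda+O_\delta(1)$. As $\Lambda\to\infty$, this and (a) prove (b). ∎

### 6.4 Proof of (c)

For $\vartheta\in(0,1)$ put
$$K=\frac\vartheta\alpha\log t,\qquad\omega=(\alpha^3Kt)^{1/(2\alpha)},\qquad\vartheta^*=1-\frac1{2\alpha}.$$
Then $\omega\asymp\Lambda^\sharp=o(n)$. When $\vartheta=\vartheta^*$, we have $\Lambda^\sharp\sim\frac{2\nu}\pi\Gamma(\vartheta^*)\omega$. For $x>0$ define $b$ by $e^{b/2}=x\omega$, so that $\alpha^3Kte^{-\alpha b}=x^{-2\alpha}$. Note that
$$\int_0^\infty(1-e^{-x^{-2\alpha}})\,dx=\Gamma(\vartheta^*).\tag{15}$$

**Upper bound on the exponent.** Take $\vartheta=\vartheta^*$. Under a new law $\tilde{\mathbb P}$, give $y'$ the additional drift $-\mathbf 1_{\{y'>K\}}$. Start it from its stationary density $\tilde m\propto e^{-2(y-K)_+}m$.

We have $\tilde m\le(1+o(1))m$. By Girsanov's theorem, the relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$ on $[0,t]$ is $O(1+te^{-\alpha K})=O(t^{1/(2\alpha)})$. Jensen's inequality gives
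$$-\log\mathbb Ee^{-\Lambda^Q}\le\tilde{\mathbb E}\Lambda^Q+o(\Lambda^\sharp).$$
By the comparison theorem, the path $y'$, and hence $I_t'$, is stochastically smaller under $\tilde{\mathbb P}$. So the last two terms of (12) have total mean at most $2\Lambda=o(\Lambda^\sharp)$.

The bounds (13) and (14) also hold under $\tilde{\mathbb P}$, and $\tilde{\mathbb E}e^{\alpha y'_0}\le(1+o(1))\alpha K$. Thus, uniformly for $x$ bounded away from zero,
$$\tilde{\mathbb P}(e^{Z/2}\ge x\omega)\le C(x\omega)^{-2\alpha'}+1-\exp\big(-(1+o(1))x^{-2\alpha}\big).$$
So $e^{Z/2}/\omega$ is uniformly integrable, with mean at most $\Gamma(\vartheta^*)+o(1)$ by (15). In particular $R-Z\to\infty$ in probability. By (11), $\frac n\pi\tilde{\mathbb E}\psi^*\le(1+o(1))\Lambda^\sharp$. This proves the upper bound.

**Lower bound on the exponent.** Fix $\vartheta<\vartheta^*$ and $x>0$. Then $b-K\asymp\log t$ and $R-b\to\infty$. Let $\mathcal A=\{y+(y'\wedge K)\ge b\}$.

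*Step 1: decoupling.* We have $\int_y^Rm\le m(y)/\alpha$. Integration by parts and Cauchy–Schwarz give $\int(f-f(0))^2m\le4\alpha^{-2}\int f'^2m$. Hence $y$, $y'$ and the pair $(y,y')$ have spectral gap at least $\alpha^2/8$.

Place $N\sim t/\log^3t$ blocks of length $\log^3t$ in $[0,t]$, separated by gaps of length $\log^2t$. Let $\epsilon=\exp(-\alpha^2\log^2t/8)$, so that $N\epsilon\to0$. If $\chi_j\in[0,1]$ depends only on the path of $y$ in block $j$, then
$$\mathbb E\prod_j\chi_j\le\prod_j(\mathbb E\chi_j+\epsilon).\tag{16}$$
The same holds for $y'$.

To see this, note that the block paths form a stationary Markov chain. Its transition operator $P$ is within $\epsilon$, in $L^2$ operator norm, of the projection onto constants. So the operator $\sqrt{\chi_j}\,P\sqrt{\chi_{j+1}}$ has norm at most
$$\sqrt{\mathbb E\chi_j\,\mathbb E\chi_{j+1}}+\epsilon\le\sqrt{(\mathbb E\chi_j+\epsilon)(\mathbb E\chi_{j+1}+\epsilon)}.$$
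Multiplying these bounds and the norms of $\sqrt{\chi_1}$ and $\sqrt{\chi_N}$ gives (16).

*Step 2: $\lambda(\mathcal A)\ge(1-o(1))\alpha^3Ke^{-\alpha b}$.* Let $f\ge0$ vanish on $\mathcal A$, with $\|f\|=1$. We may assume $\mathcal E(f)\le\alpha^3Ke^{-\alpha b}$. On $\{y+y'\le b\}$ the stationary density is $(1+o(1))\alpha^2e^{-\alpha(y+y')}$.

The spectral gap gives $\|f-1\|^2\le2\operatorname{Var}f\le C\mathcal E(f)$. Hence
$$\int_0^K\!\!\int_0^1(f-1)^2\,dy\,dy'\le Ce^{\alpha K}\mathcal E(f)=o(K).$$
Put $d=\sqrt K$ and $f_0(y')=f(b-d-y',y')$. For $y\in[0,1]$ and $y'\in[0,K]$, Cauchy–Schwarz gives
$$(f_0(y')-f(y,y'))^2\le\frac{e^{\alpha(b-d)}}\alpha\int_0^{b-d-y'}(\partial_1f(u,y'))^2e^{-\alpha(u+y')}du .$$
Integrating in $y$ and $y'$, we obtain $\int_0^K(f_0-1)^2\le o(K)+CKe^{-\alpha d}=o(K)$.

For $y'\le K-d$, consider the segment $(b-d-y'+u,\ y'+u)$, $0\le u\le d/2$. It ends in $\mathcal A$. Cauchy–Schwarz along it gives
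$$f_0(y')^2\le\frac{e^{\alpha b}}{2\alpha}\int_0^{d/2}2|\nabla f|^2e^{-\alpha(b-d+2u)}du .$$
The parametrisation by $(y',u)$ has Jacobian $2$. Integrating over $y'\in[0,K-d]$ therefore yields
$$(1-o(1))K\le\frac{e^{\alpha b}}{2\alpha}\cdot\frac{2\mathcal E(f)}{\alpha^2},$$
as claimed.

*Step 3: concentration.* Let $\pi_j$ be the conditional probability, given $Q$, that $(y,y')$ visits $\mathcal A$ during block $j$. It depends only on $y'$ in that block. By (13) and Step 2,
$$\sum_j\mathbb E\pi_j\ge(1-o(1))x^{-2\alpha}.$$
A visit requires $y\ge b-K$. So Lemma 4 gives a deterministic bound $\pi_j\le\bar\pi=t^{\vartheta-1+o(1)}$.

Fix $\delta\in(0,1)$. By (16) and convexity,
$$\mathbb E\exp\Big(-\delta\sum_j\pi_j/\bar\pi\Big)\le\exp\Big(-(1-e^{-\delta})\sum_j\mathbb E\pi_j/\bar\pi+N\epsilon\Big).$$
Since $1-e^{-\delta}>\delta(1-\delta)$, Markov's inequality shows that $\sum_j\pi_j\ge(1-\delta)x^{-2\alpha}$ outside an event of probability at most $\exp(-t^{1-\vartheta-o(1)})$. Outside that event, (16) applied to $y$ with $Q$ fixed gives
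$$\mathbb P(Z\ge b\mid Q)\ge1-\exp\big(-(1-\delta)x^{-2\alpha}+N\epsilon\big).$$

*Step 4: conclusion.* On $\{Z\ge b\}$, monotonicity of $\psi$ and (11) give $\psi^*\ge(2-o(1))e^{-R/2}x\omega$. Fix $\delta'>0$. Apply Step 3, with $\delta$ small, at finitely many values of $x$ chosen so that the corresponding Riemann sum approximates (15). Then (12) gives
$$\mathbb Ee^{-\Lambda^Q}\le\exp\Big(-(1-\delta')\frac{2\nu}\pi\Gamma(\vartheta^*)\,\omega\Big)+\exp\big(-t^{1-\vartheta-o(1)}\big).$$
The second term is negligible because $1-\vartheta>1/(2\alpha)$. Letting $\delta'\downarrow0$ and $\vartheta\uparrow\vartheta^*$ completes the proof. ∎
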